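# Reflection implies the Fodor-type Reflection Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah deduced the SCH from the weak reflection principle WRP. We show that WRP implies the strictly stronger Fodor-type Reflection Principle FRP: if FRP fails at a regular $\lambda$, then some stationary family of countable subsets of $2^\lambda$ reflects in no set of size $\aleph_1$. No cardinal arithmetic is assumed. Semistationary reflection, which suffices for the SCH, does not suffice for FRP. We also show that Axiom R is equivalent to internal stationary reflection, and that it follows from the simultaneous reflection of two stationary sets.

## §0 Introduction

The result of §1 is that **WRP implies FRP**. Shelah [Sh], improving on Veličković [Ve] and Foreman and Todorčević [FT], derived from WRP the strong hypothesis ($\mathrm{pp}(\mu)=\mu^+$ for all singular $\mu$), and hence the SCH. FRP implies the strong hypothesis [FR], and the converse fails in $L$. FRP is equivalent to several compactness statements about graphs and topological spaces [FJSSU], [FSSU].

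Two later results are closest to ours. Sakai and Veličković [SV] obtained the SCH from semistationary reflection (SSR), which is weaker than WRP [Sa]. In [FJSSU], FRP was derived from the strengthening of WRP in which the reflecting set must have cofinality $\omega_1$. Removing that demand is the difficulty. At $\aleph_2$ it costs nothing if $2^{\aleph_1}=\aleph_2$ [KLY], but in general it does [Kr]. In §2 we show that the hypothesis cannot be weakened to SSR: **SSR is consistent with the failure of FRP**.

The natural stronger statement is that WRP implies Fleissner's Axiom R, which is equivalent to $\mathrm{RP_{IU}}$ below [FU]. Cox [Co2, Question 6.1] asks which principles in the chain
$$\mathrm{RP_{int}}\Rightarrow \mathrm{RP_{IS}}\Rightarrow \mathrm{RP_{IU}}\Rightarrow \mathrm{WRP}$$
are equivalent; see also [Co1]. In §3 we prove that **the first three are equivalent**, and that they follow from reflecting two sets at once. Three sets were known to give reflection to sets of uniform cofinality [FT, Corollary 20]. We reverse the last arrow only for the stationary sets considered in §1. Whether it reverses in general we leave open.

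Several devices are borrowed. Bounding the order type of a set by an ordinal that the set codes comes from [Sh]. Coding by suprema lying in stationary sets is used as in [FT]. Our games are relatives of the game in [Ve]. The forcing in §2 is a variant of Shelah's ladder uniformization forcing, and $\mathrm{PFA}^+$ is applied as in the usual preservation arguments for forcing axioms (see [Co1]).

**0.1 Notation.** $[B]^{\aleph_0}$ is the family of at most countable subsets of $B$, and $S^\lambda_\kappa=\{\delta<\lambda:\mathrm{cf}(\delta)=\kappa\}$. For a set $B$ of ordinals, $\mathrm{cf}(B)$ is the cofinality of its order type. An *algebra* $\mathfrak M$ has countably many finitary functions, and $\mathrm{cl}_{\mathfrak M}$ is closure under them. The letter $\chi$ denotes a sufficiently large regular cardinal.

**0.2 Definition.** 1) A family $\mathcal S$ *reflects in* an uncountable set $A$ if $\mathcal S\cap[A]^{\aleph_0}$ is stationary in $[A]^{\aleph_0}$.

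2) WRP: for every $\theta\ge\aleph_2$, every stationary $\mathcal S\subseteq[\theta]^{\aleph_0}$ reflects in some $A\supseteq\omega_1$ of size $\aleph_1$.

3) Write $y\sqsubseteq z$ if $y\subseteq z$ and $y\cap\omega_1=z\cap\omega_1$. For $B\supseteq\omega_1$, a family $\mathcal S\subseteq[B]^{\aleph_0}$ is *semistationary* if $\{z\in[B]^{\aleph_0}:(\exists y\in\mathcal S)\,y\sqsubseteq z\}$ is stationary. SSR is WRP with "semistationary" replacing "stationary" in both hypothesis and conclusion.

4) A *ladder* on $\xi$ is a cofinal subset of $\xi$ of order type $\omega$. For regular $\lambda\geq\aleph_2$, $\mathrm{FRP}(\lambda)$ says: if $S\subseteq S^\lambda_{\aleph_0}$ is stationary and $c_\xi$ is a ladder on $\xi$ for each $\xi\in S$, then
$$\{x\in[\lambda]^{\aleph_0}:\sup x\in S,\ c_{\sup x}\subseteq x\}$$
reflects in some ordinal $\alpha\in S^\lambda_{\aleph_1}$. FRP is the assertion for all such $\lambda$. This form of FRP is from [FSSU]; see [FO, §2].

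**0.3 Fact.** 1) If $g$ is a partial function from $A$ onto an uncountable set $B$, and $\mathcal S$ is stationary in $[A]^{\aleph_0}$, then $\{g[a]:a\in\mathcal S\}$ is stationary in $[B]^{\aleph_0}$.

2) If $B\subseteq A$ and $\mathcal S$ is stationary in $[B]^{\aleph_0}$, then $\{a\in[A]^{\aleph_0}:a\cap B\in\mathcal S\}$ is stationary.

3) (Foreman and Magidor [FM].) Let $K$ be a set of regular uncountable cardinals, and let $T_\kappa\subseteq S^\kappa_{\aleph_0}$ be stationary for $\kappa\in K$. Then stationarily many countable $N\prec\mathcal H(\chi)$ satisfy $\sup(N\cap\kappa)\in T_\kappa$ for all $\kappa\in K\cap N$.

Part 3 is used only in §3.

## §1 Reflection in $[2^\lambda]^{\aleph_0}$ and Fodor-type reflection

**1.1 The Main Claim.** *Assume*

- (A) *$\lambda\ge\aleph_2$ is regular and $S\subseteq S^\lambda_{\aleph_0}\setminus\omega_1$ is stationary;*
- (B) *$\mathcal C_\xi$ is a club of $[\xi]^{\aleph_0}$ for $\xi\in S$, and $\mathcal X=\{x:\sup x\in S,\ x\in\mathcal C_{\sup x}\}$;*
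- (C) *$\mu_*\ge\aleph_2$, and $\mathcal X$ reflects in no $B\in[\lambda]^{<\mu_*}$ with $\mathrm{cf}(B)>\aleph_0$.*

*Then some stationary $\mathcal A\subseteq[2^\lambda]^{\aleph_0}$ reflects in no uncountable set of size $<\mu_*$.*

We first derive the consequences.

**1.2 Conclusion.** 1) *Let $\lambda\ge\aleph_2$ be regular. If every stationary subset of $[2^\lambda]^{\aleph_0}$ reflects in a set of size $\aleph_1$, then $\mathrm{FRP}(\lambda)$ holds. Hence WRP implies FRP.*

2) *Under WRP, every graph of uncountable coloring number has such a subgraph of size $\aleph_1$, and every non-metrizable locally compact Hausdorff space has a non-metrizable subspace of size $\le\aleph_1$.*

3) *Assume* (A) *and $\mu_*\ge\aleph_2$. Let $c_\xi\subseteq\xi$ be countable for $\xi\in S$, and suppose that $\langle c_\xi:\xi\in E\rangle$ has a one-to-one choice function for every $E\in[S]^{<\mu_*}$. Then the conclusion of 1.1 holds.*

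*Proof.* For 1) and 3), put $\mathcal C_\xi=\{x\in[\xi]^{\aleph_0}:c_\xi\subseteq x\}$.

1) We may discard $S\cap\omega_1$. By 1.1 with $\mu_*=\aleph_2$, the family $\mathcal X$ reflects in some $B$ with $|B|=\mathrm{cf}(B)=\aleph_1$. Let $\alpha=\sup B$. Stationarily many $x\in[\alpha]^{\aleph_0}$ have $x\cap B\in\mathcal X$, and club many have $\sup x=\sup(x\cap B)$. So $\mathcal X$ reflects in $\alpha$.

2) Both statements are equivalent to FRP [FJSSU], [FSSU].

3) We check (C). Suppose $\mathcal X$ reflects in $B\in[\lambda]^{<\mu_*}$. The set $E=\{\sup x:x\in\mathcal X\cap[B]^{\aleph_0}\}$ has size at most $|B|$. Let $t$ be a one-to-one choice function for $\langle c_\xi:\xi\in E\rangle$. By Fodor's lemma, $t(\sup x)\in x$ is constant on a stationary subset of $[B]^{\aleph_0}$. Then so is $\sup x$, and hence $\mathrm{cf}(B)\le\aleph_0$. $\square_{1.2}$

**1.3 Remark.** If $\mathrm{cf}(\mu)=\aleph_0$ and $\mathrm{pp}(\mu)>\mu^+$, there is a $\mu^+$-free scale of length $\mu^+$ (see [Sh, §1]). The graphs of its functions, coded as subsets of $\mu$, satisfy 1.2(3) with $\lambda=\mu_*=\mu^+$. This recovers Shelah's global theorem. It does not replace his local statement, whose non-reflecting family lies in $[\mu^+]^{\aleph_0}$.

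*Proof of 1.1.* Fix a regular $\theta>\lambda$ and let $H=\mathcal H(\theta)$, so ${}^\lambda H\subseteq H$. We construct $\mathcal A\subseteq[H]^{\aleph_0}$. The claim is the case $\theta=\lambda^+$, where $|H|=2^\lambda$.

For $A\subseteq H$ define
$$A^{(0)}=A,\qquad \xi_n(A)=\sup(A^{(n)}\cap\lambda),\qquad A^{(n+1)}=\{h(\xi_n(A)):h\in A^{(n)}\cap{}^\lambda H\},$$
with $A^{(n+1)}=\emptyset$ if $\xi_n(A)=\lambda$.

We shall make every $a^{(n)}\cap\lambda$, for $a\in\mathcal A$, belong to $\mathcal X$. By (C), the sequence $\langle\xi_n(a):n<\omega\rangle$ is then eventually constant as $a$ grows inside a reflecting set. But we shall also make this sequence code a bound on the order type of $a$. The work lies in controlling all the ordinals $\xi_n(a)$ at once.

For an algebra $\mathfrak M$ on $H$ and $\xi<\lambda$, consider the following game $G(\mathfrak M,\xi)$ of length $\omega$. In round $k$, player I chooses any $u_k\in H$. Player II answers with some $h_k\in{}^\lambda H$ such that $h_k(\xi)=u_k$. She wins if
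$$\mathrm{cl}_{\mathfrak M}(\xi\cup\{h_k:k<\omega\})\cap\lambda=\xi .$$

**1.4 Subclaim.** *For every $\mathfrak M$, player II has a winning strategy in $G(\mathfrak M,\xi)$ for club many $\xi<\lambda$.*

*Proof.* If II loses, she does so at a finite stage, so the game is determined. Suppose that I has a winning strategy $\tau_\xi$ for each $\xi$ in a stationary set $T$. Define $h_k\in{}^\lambda H$ recursively by
$$h_k(\xi)=\tau_\xi(h_0,\dots,h_{k-1})\quad\text{for }\xi\in T,$$
and $h_k(\xi)=\emptyset$ otherwise. For every $\xi\in T$, this one sequence $\langle h_k:k<\omega\rangle$ is a legal play against $\tau_\xi$. Since $\lambda$ is regular and uncountable, $\mathrm{cl}_{\mathfrak M}(\xi\cup\{h_k:k<\omega\})\cap\lambda=\xi$ for club many $\xi$. At such a $\xi\in T$, player II defeats $\tau_\xi$, a contradiction. $\square_{1.4}$

**1.5 Subclaim.** *Let $\mathfrak M$ be an algebra on $H$, and let $N\prec\mathcal H(\chi)$ be countable with $\lambda,H,\mathfrak M\in N$. For each $n<\omega$ let $S_n\in N$ be a stationary subset of $S^\lambda_{\aleph_0}$. (The sequence $\langle S_n:n<\omega\rangle$ need not belong to $N$.) Then there is $a$ such that*

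- (a) *the sets $a^{(n)}$ are $\mathfrak M$-closed and increase to $N\cap H$;*
- (b) *$\xi_n(a)\in S_n\cap N$ and $a^{(n)}\cap\lambda=N\cap\xi_n(a)$ for every $n$.*

*Proof.* List $N\cap H$ as $\{v_n:n<\omega\}$. We choose $\mathfrak M_n,\xi_n,\sigma_n\in N$ recursively. Let $\mathfrak M_0$ be $\mathfrak M$ with the constant $v_0$ added. Given $\mathfrak M_n$, use 1.4 and elementarity to choose $\xi_n\in S_n\cap N$ above the earlier $\xi_m$, together with a winning strategy $\sigma_n\in N$ for II in $G(\mathfrak M_n,\xi_n)$. Let $\mathfrak M_{n+1}$ be $\mathfrak M_n$ expanded by

- the functions $(u_0,\dots,u_k)\mapsto\sigma_n(u_0,\dots,u_k)$, for $k<\omega$;
- the evaluation $h\mapsto h(\xi_n)$, with value $\emptyset$ outside ${}^\lambda H$;
- the constant $v_{n+1}$.

Now play all the games $G(\mathfrak M_n,\xi_n)$ simultaneously, with II following $\sigma_n$ in game $n$. Write $u^n_k,h^n_k$ for the moves in that game, and put
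$$a_{n,k}=\mathrm{cl}_{\mathfrak M_n}\big((N\cap\xi_n)\cup\{h^n_l:l<k\}\big),\qquad a_n=\bigcup_{k<\omega} a_{n,k}.$$
In round $k$ of game $n$, player I chooses $u^n_k\in a_{n+1,k}$. This set is countable and depends only on rounds before $k$. So by bookkeeping he can arrange that
$$\{u^n_k:k<\omega\}=a_{n+1}\qquad\text{for every }n.$$

By induction on $k$, all moves and all the sets $a_{n,k}$ lie within $N$. Since $\sigma_n$ wins, $a_n\cap\lambda\subseteq\xi_n$, and thus $a_n\cap\lambda=N\cap\xi_n$. As $\xi_n\in N$ has cofinality $\aleph_0$, we get $\sup(a_n\cap\lambda)=\xi_n$.

The set $a_{n+1}$ contains every $u^n_k$ and is closed under $\sigma_n$, so it contains every $h^n_k$. It also includes $N\cap\xi_n$ and is $\mathfrak M_n$-closed. Hence $a_n\subseteq a_{n+1}$. Since $a_{n+1}$ is closed under evaluation at $\xi_n$, it follows that $(a_n)^{(1)}\subseteq a_{n+1}$. Conversely, every member of $a_{n+1}$ is some $u^n_k=h^n_k(\xi_n)$, and so lies in $(a_n)^{(1)}$.

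Therefore $a=a_0$ satisfies $a^{(n)}=a_n$ for all $n$. Finally $v_n\in a_n$, so the union is $N\cap H$. $\square_{1.5}$

*Continuation of the proof of 1.1.* Split $S$ into two stationary sets $S^0,S^1$. Fix distinct $r_\varepsilon\in{}^\omega2$ for $\varepsilon<\omega_1$, and a well ordering $<^*$ of $H$. Let $\mathcal A$ consist of the countable $a\subseteq H$ such that

- (i) $a^{(n)}\cap\lambda\in\mathcal X$ for every $n$;
- (ii) for some $\varepsilon<\omega_1$ we have $\mathrm{otp}(a,<^*)\le\varepsilon$ and $\xi_n(a)\in S^{r_\varepsilon(n)}$ for every $n$.

**1.6 Subclaim.** *$\mathcal A$ is stationary.*

*Proof.* Given an algebra $\mathfrak M$ on $H$, take a countable $N\prec\mathcal H(\chi)$ containing $\lambda,H,\mathfrak M,S^0,S^1$ and $\langle\mathcal C_\xi:\xi\in S\rangle$. Let $\varepsilon=\mathrm{otp}(N\cap H,<^*)$, and apply 1.5 with $S_n=S^{r_\varepsilon(n)}$. The resulting $a$ is $\mathfrak M$-closed, and it satisfies (ii) because $a\subseteq N$. For $\xi=\xi_n(a)$, the club $\mathcal C_\xi$ belongs to $N$, so $N\cap\xi\in\mathcal C_\xi$. This gives (i). $\square_{1.6}$

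**1.7 Subclaim.** *Suppose that $\mathcal A$ reflects in an uncountable $A\subseteq H$. Then there are $n<\omega$, a countable $b\subseteq A$, and a partial function $g$ from $A$ onto $A^{(n)}$ such that $\mathrm{cf}(A^{(n)}\cap\lambda)>\aleph_0$, and $a^{(n)}=g[a]$ whenever $b\subseteq a\subseteq A$.*

*Proof.* Suppose that $\mathrm{cf}(A^{(m)}\cap\lambda)\le\aleph_0$ for all $m<n$. Let $e_m$ be evaluation at $\xi_m(A)$, a function with domain ${}^\lambda H$. Put $g_m=e_{m-1}\circ\dots\circ e_0$, with $g_0$ the identity. Then $A^{(m)}=g_m[A]$ for $m\le n$.

For $m<n$ choose a countable $b_m\subseteq A$ such that $g_m[b_m]\cap\lambda$ is cofinal in $A^{(m)}\cap\lambda$. If $\bigcup_{m<n}b_m\subseteq a\subseteq A$, induction on $m$ gives
$$a^{(m)}=g_m[a]\quad(m\le n),\qquad \xi_m(a)=\xi_m(A)\quad(m<n).$$
So the least $n$ with $\mathrm{cf}(A^{(n)}\cap\lambda)>\aleph_0$ is as required, provided there is one.

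If there is none, then all $a\in\mathcal A$ with $\bigcup_{m<\omega}b_m\subseteq a\subseteq A$ have the same sequence $\langle\xi_m(a):m<\omega\rangle$. Hence they have the same $\varepsilon$ in (ii). But these sets are cofinal in $[A]^{\aleph_0}$ and $A$ is uncountable, so their order types are unbounded in $\omega_1$. This is a contradiction. $\square_{1.7}$

To finish, suppose that $\mathcal A$ reflects in an uncountable $A$ of size $<\mu_*$. Take $n$ from 1.7 and let $B=A^{(n)}\cap\lambda$. By 0.3(1), stationarily many members of $[B]^{\aleph_0}$ have the form $a^{(n)}\cap\lambda$ with $a\in\mathcal A$. By (i), $\mathcal X$ reflects in $B$. Since $|B|\le|A|$ and $\mathrm{cf}(B)>\aleph_0$, this contradicts (C). $\square_{1.1}$

## §2 Semistationary reflection does not suffice

**2.1 Theorem.** *Assume $\mathrm{PFA}^+$, which is consistent relative to a supercompact cardinal. Then in some cardinal-preserving forcing extension, SSR holds and $\mathrm{FRP}(\aleph_3)$ fails.*

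We use two standard consequences of $\mathrm{PFA}^+$. First, $2^{\aleph_1}=\aleph_2$. Second, let $\mathbb Q$ be proper and let $\dot R$ name a stationary subset of $\omega_1$. Then there are $N\prec\mathcal H(\chi)$ of size $\aleph_1$, including $\omega_1$ and containing any given parameter, and an $N$-generic filter $K\subseteq\mathbb Q\cap N$ such that $\{i:(\exists q\in K)\,q\Vdash i\in\dot R\}$ is stationary. (This is Woodin's reformulation; see [Co1, §2].)

*Proof of 2.1.* Let $\lambda=\omega_3$, and let $S$ be the stationary set of all $\xi\in S^\lambda_{\aleph_0}$ divisible by $\omega_2$. A *system* is a function $c$ assigning a ladder $c_\xi$ to each $\xi$ in a subset of $S$. It is *free* if $|\mathrm{dom}\,c|\le\aleph_1$ and its ladders have pairwise disjoint tails. A set $a\subseteq\lambda$ is *$c$-closed* if it contains every $\xi\in\mathrm{dom}\,c$ for which $c_\xi\cap a$ is infinite.

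**2.2 Observation.** 1) *A system $c$ of size $\le\aleph_1$ is free iff club many countable $a\subseteq\lambda$ are $c$-closed. Hence a system that is a countable union of free systems is free.*

2) *If $E\subseteq S$ and $U\subseteq\lambda$ have size $\le\aleph_1$, the members of $E$ carry pairwise disjoint ladders that avoid $U$.*

*Proof.* 1) Given disjoint tails, any set closed under the map sending the points of the tail of $c_\xi$ to $\xi$ is $c$-closed.

Conversely, cover $\mathrm{dom}\,c$ by an increasing continuous chain $\langle a_i:i<\omega_1\rangle$ of countable $c$-closed sets, with $a_0=\emptyset$ and with $c_\xi\subseteq a_i$ whenever $\xi\in a_i\cap\mathrm{dom}\,c$. The countably many ladders $c_\xi$ with $\xi\in a_{i+1}\setminus a_i$ are almost disjoint from each other and from $a_i$. So they have disjoint tails inside $a_{i+1}\setminus a_i$.

2) Choose the ladders one at a time. Every nonempty final segment of a member of $S$ has size $\aleph_2$. $\square_{2.2}$

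We add a system on $S$, and uniformize every coloring of its ladders by countable ordinals. Let $\Lambda=2^\lambda$. Recursively we define posets $\mathbb P_\alpha$ for $\alpha\le\Lambda$, and choose $\mathbb P_\alpha$-names $\dot f_\alpha$ for functions from $S$ to $\omega_1$.

**2.3 Definition.** A condition in $\mathbb P_\alpha$ is a pair $p=(c^p,g^p)$ satisfying (a)–(d) below. We write $D^p_\beta=\{\gamma:(\beta,\gamma)\in\mathrm{dom}\,g^p\}$, $\ \mathrm{supp}(p)=\{\beta:D^p_\beta\ne\emptyset\}$, and $p{\restriction}\beta=(c^p,g^p{\restriction}(\beta\times\lambda))$.

- (a) $c^p$ is a free system.
- (b) $g^p$ is a function on a subset of $\alpha\times\lambda$ of size $\le\aleph_1$, and $g^p(\beta,\gamma)$ is a nice $\mathbb P_\beta$-name for an ordinal below $\omega_1$. Also $p{\restriction}\beta\in\mathbb P_\beta$ for $\beta<\alpha$.
- (c) Every limit point of $D^p_\beta$ that lies in $S$ belongs to $\mathrm{dom}\,c^p$.
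- (d) If $\xi\in\mathrm{dom}\,c^p$ and $c^p_\xi\cap D^p_\beta$ is infinite, then $p$ *settles* $(\beta,\xi)$. This means that for all but finitely many $\gamma\in c^p_\xi$, we have $\gamma\in D^p_\beta$ and $p{\restriction}\beta\Vdash g^p(\beta,\gamma)=\dot f_\beta(\xi)$.

Put $q\le p$ if $c^q\supseteq c^p$, $\mathrm{dom}\,g^q\supseteq\mathrm{dom}\,g^p$, and $q{\restriction}\beta\Vdash g^q(\beta,\gamma)=g^p(\beta,\gamma)$ for all $(\beta,\gamma)\in\mathrm{dom}\,g^p$.

By (c), replacing $c^p$ with any larger free system gives a condition. More generally, if $q\le p{\restriction}\beta$ in $\mathbb P_\beta$, then $q$ together with the part of $g^p$ at coordinates $\ge\beta$ is a condition below $p$. So $\mathbb P_\beta$ is a complete suborder of $\mathbb P_\alpha$. Here and below, one checks by induction on $\beta$ that the restriction to $\beta$ is a condition below the restrictions of the given ones.

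**2.4 Subclaim.** 1) *If $p\in\mathbb P_\alpha$, and $u\subseteq\alpha$ and $E\subseteq S$ have size $\le\aleph_1$, then some $q\le p$ settles every pair in $u\times E$.*

2) *Let $G\subseteq\mathbb P_\alpha$ be directed and of size $\le\aleph_1$. Suppose that $c=\bigcup_{p\in G}c^p$ is free, which is automatic for countable $G$. Suppose also that for each $p\in G$, every pair in $\mathrm{supp}(p)\times\mathrm{dom}\,c^p$ is settled by a member of $G$. Then $G$ has a lower bound $q$ with $\mathrm{dom}\,g^q=\bigcup_{p\in G}\mathrm{dom}\,g^p$.*

*Moreover, given $U\in[\lambda]^{\le\aleph_1}$, we may require that $\mathrm{dom}\,c^q$ contain all limit points of $U$ in $S$, and that the ladders of $c^q\setminus c$ avoid $U$.*

*Proof.* 1) By 2.2 we may assume $E\subseteq\mathrm{dom}\,c^p$. Fix disjoint tails $t_\xi$ of the ladders of $c^p$. If $(\beta,\xi)\in u\times\mathrm{dom}\,c^p$ is unsettled, then $t_\xi\cap D^p_\beta$ is finite by (d). In that case assign a name for $\dot f_\beta(\xi)$ to $(\beta,\gamma)$, for each $\gamma\in t_\xi\setminus D^p_\beta$. This settles all pairs in $u\times\mathrm{dom}\,c^p$.

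Restore (c) by adding, at the missing limit points, pairwise disjoint ladders that avoid all the enlarged sets $D_\beta$. For these ladders (d) is vacuous.

2) For each pair in $\bigcup_{p\in G}\mathrm{dom}\,g^p$, take its value from any member of $G$ that is defined there. By directedness, any two choices are forced equal by the restriction of a member of $G$. Extend $c$ to the missing limit points of $U$ and of the resulting sets $D_\beta$, using pairwise disjoint ladders that avoid all these sets. Clause (d) holds for old ladders by hypothesis, and is vacuous for new ones. $\square_{2.4}$

**2.5 Subclaim.** *$\mathbb P_\alpha$ adds no $\omega_1$-sequences of ordinals, has a dense subset of size $\le\Lambda$, and is $\lambda$-cc.*

*Proof.* Given $p_0$ and $\aleph_1$ dense open sets, we build a decreasing sequence $\langle p_i:i\le\omega_1\rangle$ meeting them all. Along the way we assign pairwise disjoint tails to the ladders that appear. Let $U_i$ be the union of the tails assigned before stage $i$. We maintain that every ladder of $p_i$ without an assigned tail meets $U_i$ in a finite set.

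At stage $i<\omega_1$, this and the freeness of $c^{p_i}$ allow us to assign tails to the remaining ladders of $p_i$. Next, at every limit point of $U_{i+1}$ in $S\setminus\mathrm{dom}\,c^{p_i}$, add a ladder avoiding $U_{i+1}$, using 2.2(2). Every further extension now satisfies the requirement for $i+1$. Choose such an extension $p_{i+1}$ that lies in the $i$-th dense set and settles $\mathrm{supp}(p_i)\times\mathrm{dom}\,c^{p_i}$.

At limits apply 2.4(2) with $U=U_i$. At stage $\omega_1$, the assigned tails show that the union of the systems is free. This proves the first assertion.

By bookkeeping we can also arrange that each name $g^{p_j}(\beta,\gamma)$ is decided by some $p_i{\restriction}\beta$. Hence the conditions $p$ in which all values of $g^p$ are canonical names of ordinals are dense. There are at most $\Lambda$ of them.

Take $\lambda$ such conditions. Since $\aleph_2^{\aleph_1}=\aleph_2$, we may assume that the domains of their two components form $\Delta$-systems. There are only $\aleph_2$ possible restrictions to the roots, so two of the conditions, $p$ and $q$, agree wherever both are defined. Their union satisfies (a) by 2.2(1), and clearly satisfies (c). For (d), a ladder meeting $D^p_\beta\cup D^q_\beta$ infinitely often meets, say, $D^p_\beta$ infinitely often. By (c) it is then a ladder of $p$, and $p$ settles the pair. So $p$ and $q$ are compatible. $\square_{2.5}$

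Let $\mathbb P=\mathbb P_\Lambda$. Since $\Lambda^\lambda=\Lambda$ and $\mathrm{cf}(\Lambda)>\lambda$, we can choose the names $\dot f_\alpha$ so that they list all functions $S\to\omega_1$ of the final extension $V[G]$. In $V[G]$, cardinals and cofinalities are preserved and $S$ is stationary. By 2.4(1) and 2.5, the generic system $c$ has domain $S$ and satisfies:

- $(*)_1$ every restriction of $c$ to $\aleph_1$ points is free;
- $(*)_2$ for every $f:S\to\omega_1$ there is $g:\lambda\to\omega_1$ such that, for each $\xi\in S$, we have $g(\gamma)=f(\xi)$ for all but finitely many $\gamma\in c_\xi$.

To see that $\mathrm{FRP}(\lambda)$ fails, let $\alpha\in S^\lambda_{\aleph_1}$ and let $E\subseteq\alpha$ be a club of order type $\omega_1$. By $(*)_1$, club many $x\in[\alpha]^{\aleph_0}$ are $c{\restriction}(E\cap S)$-closed and have $\sup x\in E\setminus x$. None of them has $\sup x\in S$ and $c_{\sup x}\subseteq x$.

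**2.6 Subclaim.** *In $V[G]$, let $\theta\ge\lambda$, and let $\mathcal Y\subseteq[\theta]^{\aleph_0}$ be stationary with $y\cap\lambda$ being $c$-closed for all $y\in\mathcal Y$. Then $\mathcal Y$ reflects in some $A\supseteq\omega_1$ of size $\aleph_1$.*

*Proof.* Work below an arbitrary condition forcing the hypothesis. In $V[G]$, let $\mathbb T$ be the poset of increasing continuous chains $\langle z_i:i\le j\rangle$, $j<\omega_1$, of countable subsets of $\theta$ with each $z_i\cap\lambda$ being $c$-closed. Order it by end-extension. This is the usual poset for shooting a chain through a stationary set.

If $M$ is a countable elementary submodel containing $\mathbb T$ and $M\cap\lambda$ is $c$-closed, then every $M$-generic sequence has a lower bound, with last entry $z_{M\cap\omega_1}=M\cap\theta$. Consequently $\mathbb T$ adds no countable sequences. It adds a chain $\langle\dot z_i:i<\omega_1\rangle$ with union $\theta$, and forces $\dot R=\{i:\dot z_i\in\mathcal Y\}$ to be stationary.

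We check that $\mathbb P*\dot{\mathbb T}$ is proper in $V$. Let $M\prec\mathcal H(\chi)$ be countable and contain this poset. Any $M$-generic filter $G_0\subseteq\mathbb P\cap M$ satisfies the hypotheses of 2.4(2), by 2.4(1). Take a lower bound $q$ as provided there for $U=M\cap\lambda$. For each $p\in G_0$, the set $U$ is $c^p$-closed, since $c^p\in M$ is free. The other ladders of $q$ avoid $U$, and no ladder added later can meet $U$ infinitely often. Thus $q$ is $M$-generic and forces that $M[G]\cap\lambda=U$ is $c$-closed. By the preceding paragraph, $q$ forces that every member of $\mathbb T\cap M[G]$ has an $M[G]$-generic extension. This proves properness.

Apply $\mathrm{PFA}^+$ to $\mathbb P*\dot{\mathbb T}$ and $\dot R$, obtaining $N$ and $K$. Let $G_0$ be the projection of $K$ to $\mathbb P$. The filter $K$ decides an increasing continuous chain $\langle z_i:i<\omega_1\rangle$ with union $A=N\cap\theta$. For every $i$, a member of $G_0$ forces that $z_i\cap\lambda$ is $c$-closed. For all $i$ in a stationary set $R$, a member of $G_0$ forces $z_i\in\dot{\mathcal Y}$.

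The system $c^*=\bigcup_{p\in G_0}c^p$ has its domain and all its ladders inside $N$, and each $z_i\cap\lambda$ is $c^*$-closed. So $c^*$ is free by 2.2(1). The other hypothesis of 2.4(2) holds by $N$-genericity. Hence $G_0$ has a lower bound. Since $R$ remains stationary by 2.5, this bound forces that $\dot{\mathcal Y}$ reflects in $A$. $\square_{2.6}$

It remains to prove SSR in $V[G]$. Let $\mathcal S\subseteq[\theta]^{\aleph_0}$ be semistationary; we may assume $\theta\ge\lambda$. By 2.6 it is enough to show that
$$\mathcal Y=\{z\in[\theta]^{\aleph_0}: z\cap\lambda\text{ is $c$-closed and }(\exists y\in\mathcal S)\,y\sqsubseteq z\}$$
is stationary. Given an algebra $\mathfrak M$ on $\theta$, choose a countable $M_0\prec\mathcal H(\chi)$ containing $\mathfrak M$ and $c$, such that $y\sqsubseteq M_0\cap\theta$ for some $y\in\mathcal S$. We build a continuous chain of countable elementary submodels $M_i$.

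If $M_i\cap\lambda$ is not $c$-closed, choose $\xi_i\in S\setminus M_i$ with $c_{\xi_i}\cap M_i$ infinite, and put
$$M_{i+1}=\{h(\xi_i):h\in M_i\text{ is a function with domain }S\}.$$
This is an elementary submodel including $M_i\cup\{\xi_i\}$. Any countable ordinal in it is $f(\xi_i)$ for some $f:S\to\omega_1$ in $M_i$. By $(*)_2$, that ordinal equals $g(\gamma)$ for some $g\in M_i$ and $\gamma\in c_{\xi_i}\cap M_i$. Hence $M_i\sqsubseteq M_{i+1}$.

Suppose the construction lasts $\omega_1$ steps. The $\xi_i$ are distinct, so by $(*)_1$ there are pairwise distinct $\gamma_i\in c_{\xi_i}\cap M_i$ for $i<\omega_1$. This contradicts Fodor's lemma. So the construction stops at some $i<\omega_1$, and then $M_i\cap\theta$ is an $\mathfrak M$-closed member of $\mathcal Y$. $\square_{2.1}$

## §3 Internal reflection and Axiom R

**3.1 Definition.** Let $W$ have size $\aleph_1$ and include $\omega_1$. It is *internally unbounded* (IU) if $W\cap[W]^{\aleph_0}$ is cofinal in $[W]^{\aleph_0}$, and *internally stationary* (IS) if that set is stationary. It is *uniform* (Unif) if $\mathrm{cf}(W\cap\kappa)=\aleph_1$ for every regular uncountable $\kappa\in W$.

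For each of these classes $\Gamma$, $\mathrm{RP}_\Gamma$ says that for every regular $\theta\ge\aleph_2$, every stationary $\mathcal S\subseteq[\mathcal H(\theta)]^{\aleph_0}$ reflects in a member of $\Gamma$. $\mathrm{RP_{int}}$ asks instead for some $W\supseteq\omega_1$ of size $\aleph_1$ such that $\mathcal S\cap W$ reflects in $W$. $\mathrm{WRP}_2$ asks that any two such stationary sets reflect in a common $W\supseteq\omega_1$ of size $\aleph_1$.

**3.2 Theorem.** 1) *$\mathrm{RP_{int}}$, $\mathrm{RP_{IS}}$, $\mathrm{RP_{IU}}$ and $\mathrm{RP_{Unif}}$ are equivalent.*

2) *$\mathrm{WRP}_2$ implies them, and hence implies Axiom R.*

The proof rests on two subclaims. The first combines 0.3(3) with a game argument as in [Ve].

**3.3 Subclaim.** *Let $\theta$ be regular, let $B,\mathcal S\in\mathcal H(\theta)$, and let $\mathcal S$ be stationary in $[B]^{\aleph_0}$. Let $K$ be the set of regular cardinals $\kappa$ with $|\mathcal S|<\kappa<\theta$. For $\kappa\in K$ and $x\in\mathcal S$ let $T_{\kappa,x}\subseteq S^\kappa_{\aleph_0}$ be stationary. Then stationarily many countable $y\prec\mathcal H(\theta)$ satisfy*
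$$y\cap B\in\mathcal S\quad\text{and}\quad\sup(y\cap\kappa)\in T_{\kappa,\,y\cap B}\ \text{ for all }\kappa\in K\cap y .$$

*Proof.* We may assume $K\neq\emptyset$. Let $\mathfrak M$ be an algebra on $\mathcal H(\theta)$ that includes Skolem functions and the constant $\min K$. For $x\in\mathcal S$ consider the following game. In round $k$, player I chooses $\kappa_k\in K\cap\mathrm{cl}_{\mathfrak M}(x\cup\{\beta_l:l<k\})$ and $\alpha_k<\kappa_k$. Player II chooses $\beta_k\in[\alpha_k,\kappa_k)$. She wins if $y=\mathrm{cl}_{\mathfrak M}(x\cup\{\beta_k:k<\omega\})$ satisfies $y\cap B=x$. The game is closed, and hence determined.

Suppose I has a winning strategy $\tau_x$ for every $x\in\mathcal S$. Take a countable $N\prec\mathcal H(\chi)$ containing $\mathfrak M$ and $\langle\tau_x:x\in\mathcal S\rangle$, with $x=N\cap B\in\mathcal S$. Player II can answer $\tau_x$ with moves in $N$. Indeed, if her earlier moves $\bar\beta$ are in $N$, then $\kappa_k\in N$, and she plays
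$$\beta_k=\sup\{\alpha:\tau_{x'}(\bar\beta)=(\kappa_k,\alpha)\text{ for some }x'\in\mathcal S\}.$$
This ordinal belongs to $N$, and is below $\kappa_k$ because $|\mathcal S|<\kappa_k$. Then $y\subseteq N$, so II wins, a contradiction.

So II has a winning strategy $\sigma$ for some $x\in\mathcal S$. By 0.3(3), choose a countable $N\prec\mathcal H(\chi)$ containing $x,\sigma,\mathfrak M$, with $\sup(N\cap\kappa)\in T_{\kappa,x}$ for all $\kappa\in K\cap N$. Let II follow $\sigma$. Let I play inside $N$, using bookkeeping to play every pair $(\kappa,\alpha)$ with $\kappa\in K\cap y$ and $\alpha\in N\cap\kappa$. Then $y\subseteq N$, $y\cap B=x$, and $\sup(y\cap\kappa)=\sup(N\cap\kappa)$ for all $\kappa\in K\cap y$. $\square_{3.3}$

**3.4 Subclaim.** *Let $W\prec\mathcal H(\theta)$ be uniform and let $\nu\in W$ be regular and uncountable. Then $\sup x\in W$ for every countable $x\subseteq W\cap\nu$.*

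*Proof.* Suppose $\delta=\sup x\notin W$, and let $\beta\le\nu$ be the least ordinal in $W$ above $\delta$. Then $x$ is cofinal in $W\cap\beta$, and $W\cap\beta$ is bounded in $\beta$. So $\beta$ is a limit ordinal of uncountable cofinality $\kappa\in W$. An increasing cofinal map $\kappa\to\beta$ belonging to $W$ shows that $\mathrm{cf}(W\cap\kappa)=\mathrm{cf}(W\cap\beta)=\aleph_0$. This contradicts uniformity. $\square_{3.4}$

*Proof of 3.2.* Note that if a family of elementary submodels of $\mathcal H(\theta)$ reflects in $W$, then $W\prec\mathcal H(\theta)$.

1) Clearly $\mathrm{RP_{int}}\Rightarrow\mathrm{RP_{IS}}\Rightarrow\mathrm{RP_{IU}}$. An internally unbounded elementary submodel is uniform, so $\mathrm{RP_{IU}}\Rightarrow\mathrm{RP_{Unif}}$.

Assume $\mathrm{RP_{Unif}}$. Let $B=\mathcal H(\theta_0)$ and let $\mathcal S\subseteq[B]^{\aleph_0}$ be stationary. Put $\nu=|\mathcal S|^+$, and fix a sequence $\bar T=\langle T_x:x\in\mathcal S\rangle$ of pairwise disjoint stationary subsets of $S^\nu_{\aleph_0}$. By 3.3, the family
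$$\mathcal Y=\{y\prec\mathcal H(\nu^+):y\text{ countable},\ \nu,\bar T\in y,\ y\cap B\in\mathcal S,\ \sup(y\cap\nu)\in T_{y\cap B}\}$$
is stationary. Let it reflect in a uniform $W$. For $y\in\mathcal Y\cap[W]^{\aleph_0}$, we have $\sup(y\cap\nu)\in W$ by 3.4. The set $y\cap B$ is definable from this ordinal and $\bar T$, so it belongs to $W\cap B$. By 0.3(1), $\mathcal S\cap(W\cap B)$ reflects in $W\cap B$.

2) Fix a regular $\theta\geq\aleph_2$. For each regular $\kappa\in[\aleph_2,\theta)$ choose pairwise disjoint stationary sets $T_{\kappa,i}\subseteq S^\kappa_{\aleph_0}$, for $i<\omega_1$. Apply 3.3 with $B=\mathcal S=\omega_1$. It shows that the family $\mathcal U$ of countable $y\prec\mathcal H(\theta)$ satisfying
$$\sup(y\cap\kappa)\in T_{\kappa,\,y\cap\omega_1}\quad\text{for all regular }\kappa\in y\setminus\omega_2$$
is stationary.

Suppose $\mathcal U$ reflects in some $W\supseteq\omega_1$ of size $\aleph_1$. If $\mathrm{cf}(W\cap\kappa)=\aleph_0$ for a regular $\kappa\in W\setminus\omega_2$, then all sufficiently large $y\in\mathcal U\cap[W]^{\aleph_0}$ have the same $\sup(y\cap\kappa)$. They then have the same $y\cap\omega_1$, which is impossible. So $W$ is uniform. Reflecting any given stationary set together with $\mathcal U$ yields $\mathrm{RP_{Unif}}$. $\square_{3.2}$

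For the families of §1, a single reflection already gives the internal conclusion.

**3.5 Claim.** *Assume WRP, and let $\lambda,S,\mathcal X$ satisfy* (A) *and* (B) *of 1.1. Let $\rho=\rho^{\aleph_0}\ge\lambda$. Then there is a uniform $W\prec\mathcal H(\rho^{++})$ such that $\mathcal X\cap W$ reflects in $W\cap\lambda$.*

*Proof.* Put $\nu=\rho^+$, $\theta=\nu^+$ and $H=\mathcal H(\theta)$, and take $\mathcal U$ as in the last proof. The family $\mathcal Z=\{y\cap(\rho+1):y\in\mathcal U\}$ is stationary and has size $\rho$. Fix a sequence $\bar T=\langle T_z:z\in\mathcal Z\rangle$ of pairwise disjoint stationary subsets of $S^\nu_{\aleph_0}$. Call a countable $N\prec\mathcal H(\chi)$ *good* if $z_N=N\cap(\rho+1)\in\mathcal Z$ and $\sup(N\cap\nu)\in T_{z_N}$. By 3.3 and 0.3(2), the good models form a stationary set.

Define $\mathcal A\subseteq[H]^{\aleph_0}$ as in §1; subclaims 1.4–1.7 did not use (C). Let $\mathcal A^*$ consist of those $a\in\mathcal A$ for which there is a good $N$ such that

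- the sets $a^{(n)}$ are elementary submodels of $H$ containing $\lambda,\nu,\bar T$, and they increase to $N\cap H$;
- $a^{(n)}\cap\lambda=N\cap\xi_n(a)$ for all $n$.

The proof of 1.6, carried out with a good $N$, shows that $\mathcal A^*$ is stationary. Let it reflect in some $A\supseteq\omega_1$ of size $\aleph_1$. Take $n$ from 1.7 and put $W=A^{(n)}$. Stationarily many $y\in[W]^{\aleph_0}$ have the form $a^{(n)}$ with $a\in\mathcal A^*$, so $W\prec H$. Also $A\subseteq W$, because $a\subseteq a^{(n)}\subseteq W$ for cofinally many $a\subseteq A$. Finally, $\mathrm{cf}(W\cap\lambda)=\aleph_1$.

Consider such a $y=a^{(n)}$, with witness $N$, and a regular uncountable $\kappa\in y$ other than $\lambda$. We claim that $\sup(y\cap\kappa)=\sup(N\cap\kappa)$. For $\kappa<\lambda$ this holds because $y\cap\lambda$ is an initial segment of $N\cap\lambda$. For $\kappa>\lambda$ and $m\ge n$, each member of $a^{(m+1)}\cap\kappa$ is a value of some $h\in a^{(m)}\cap{}^\lambda H$. It is therefore bounded by $\sup(\mathrm{ran}(h)\cap\kappa)\in a^{(m)}\cap\kappa$. The claim follows.

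By goodness, $\sup(y\cap\kappa)$ therefore determines $y\cap\omega_1$ for every such $\kappa\geq\aleph_2$. As in the proof of 3.2(2), $W$ is uniform. By 3.4, both $\sup(y\cap\nu)$ and $\xi_n(a)$ belong to $W$. The former determines $z_N$, so $z_N\in W$. Hence $y\cap\lambda=z_N\cap\xi_n(a)$ belongs to $\mathcal X\cap W$, and 0.3(1) completes the proof. $\square_{3.5}$

**3.6 Question.** Does WRP imply Axiom R?

By 3.2 it would be enough to obtain uniform reflecting sets. The proof of 1.6 uses the fact that $N\cap\xi\in\mathcal X$ for every $\xi\in S\cap N$. An arbitrary stationary family need not have this property.
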